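# Existence and stability of dispersion-managed dark solitons at any map strength

Claude

*Autonomous unpublished manuscript*

We prove that the averaged equation of a dispersion-managed (DM) fiber cavity has nonlinearly stable dark solitons whenever the net dispersion is normal, for dispersion and power maps of any shape and strength. Every such cavity also supports a black soliton, and a dark soliton at almost every subsonic velocity. For weak maps, stable solitons exist at every nonzero momentum.

Dark solitons in fibers of constant normal dispersion are well understood. They were predicted from the nonlinear Schrödinger equation (NLSE) [1], observed [2], and proved to be orbitally stable [3-5]. Existence and stability theorems are also known when the refractive index is a convolution of the intensity [6, 7].

Much less is established when the dispersion varies periodically. DM dark solitons were found by approximate and numerical methods [8-10]. The closest work to ours is that of Ablowitz and Musslimani [9], who computed black and gray solutions of the averaged equation of [11, 12]. Zhang et al. [13] then observed and simulated stable DM dark solitons in an erbium-doped fiber laser, and a laser model was studied perturbatively in [14]. The rigorous theory of the averaged equation covers bright solitons [15, 16] and periodic states [17]. We know of no existence or stability proof for its dark solitons. The methods for the NLSE do not apply directly, because the averaged nonlinearity is nonlocal and depends on the phase as well as on the intensity. Here we give such proofs for all net-normal maps.

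We consider a scalar field in a ring with dispersion $\beta_2(Z)$ and Kerr coefficient $\gamma(Z)>0$. The gain is spectrally flat and balances the loss, so that the continuous wave (CW) power $\Pi(Z)$ is periodic. Let $z=\int\gamma\Pi\,dZ$, let $\varepsilon$ be its increment per round trip, and assume $\Delta=\oint\beta_2\,dZ>0$. Measure the retarded time $x\in\mathbb R$ in units of $t_0=(\Delta/2\varepsilon)^{1/2}$, and write the envelope as $\sqrt\Pi\,e^{iz}\bar\Psi$. Then

$$i\Psi_z+\Big[1+\frac{d}{dz}r(z/\varepsilon)\Big]\Psi_{xx}+(1-|\Psi|^2)\Psi=0,$$

where $r$ is 1-periodic with zero mean. Primes on fields will denote $x$-derivatives. Set

$$T_r=e^{ir\partial_x^2},\qquad u_r=T_ru,\qquad \eta_r=1-|u_r|^2,\qquad \eta=\eta_0 .$$

Substituting $\Psi=T_{r(z/\varepsilon)}u$ and averaging over a round trip gives [11, 12]

$$i\partial_zu+u''+F(u)=0,\qquad F(u)=\int T_{-r}(\eta_ru_r)\,d\mu(r).\tag{1}$$

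Here $\mu$ is the distribution of the values of $r$, and $u_r$ is the field at the corresponding place in the cavity. We allow any probability measure $\mu$ with zero mean and support in $[-R,R]$, and call $R$ the map strength.

Write $\|\cdot\|$ for the $L^2$ norm, $\langle u,v\rangle=\mathrm{Re}(\bar uv)$ and $j=\langle iu,u'\rangle$. On the space $\mathcal E=\{u:u'\in L^2,\ \eta\in L^2\}$ we use the energy

$$E(u)=\int E_0(u_r)\,d\mu,\qquad E_0(u)=\tfrac12\|u'\|^2+\tfrac14\|\eta\|^2,$$

and the untwisted momentum of [5],

$$P(u)=\lim_{L\to\infty}P_L(u),\qquad P_L(u)=\tfrac12\int_{-L}^Lj\,dx-\tfrac12\big[\arg u\big]_{-L}^{L}\pmod\pi .$$

By $|P|\in[0,\pi/2]$ we mean the distance from $P$ to $\pi\mathbb Z$. For NLSE solitons, $|P|$ runs from $0$ in the shallow limit to $\pi/2$ for the black soliton.

A *soliton* of velocity $c$ is a nonconstant $u\in\mathcal E$ such that $u(x-cz)$ solves (1), that is,

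$$u''+F(u)=icu'.\tag{2}$$

Let $d(u,v)=\|u'-v'\|+\||u|^2-|v|^2\|+|u(0)-v(0)|$. A set $\mathcal G$ of solitons is *stable* if, for each $U\in\mathcal G$, the solution of (1) with input $u_{\rm in}\in\mathcal E$ satisfies

$$\sup_{z\in\mathbb R}\ \inf_{y\in\mathbb R,\,W\in\mathcal G}d\big(u(z,\cdot+y),W\big)\to0\quad\text{as }d(u_{\rm in},U)\to0 .$$

Finally, for $0<p\le\pi/2$ define

$$w(u)=\min(|P(u)|,p),\qquad \lambda=\lambda(p)=\inf_{w(u)>0}E(u)/w(u).$$

Let $\mathcal G_p$ consist of those minimizers of this quotient that have the least energy.

**Theorem.** *The following hold for every map $\mu$.*

*(i) The minimum of $E$ over odd fields is attained. The minimizers are solitons with $c=0$ that are black throughout the cavity, and their set is stable under odd perturbations.*

*(ii) For every $p$, the set $\mathcal G_p$ is a nonempty stable set of solitons with $|c|\le\lambda<\sqrt2$. Each has modulation depth $\max_x\eta_r\ge1-\lambda^2/2$ for some $r\in\operatorname{supp}\mu$. If $p=\pi/2$ and $R\le1/4$, this depth exceeds $3/4$.*

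*(iii) There are $p_0(R)>0$ and an absolute constant $R_0>0$ such that $|P|=p$ on $\mathcal G_p$ whenever $p\le p_0(R)$ or $R\le R_0$.*

*(iv) A soliton of velocity $c$ exists for almost every $c\in(-\sqrt2,\sqrt2)$.*

*(v) No soliton has $|c|=\sqrt2$. Every soliton with $|c|<\sqrt2$ is dark throughout the cavity: its missing energy $N=\int\eta_r\,dx$, defined with a smooth cutoff, is independent of $r$ and obeys*

$$(1-c^2/2)\,N=\|u'\|^2+\int\|\eta_r\|^2d\mu>0 .$$

We begin with some properties of the energy. Any $u\in\mathcal E$ satisfies $|u|\to1$ at infinity, and $\|u\|_\infty$ is bounded in terms of $E_0(u)$ [4, 18]. As in [18], write $u_r=u+Q_ru'$, where $Q_r$ has the Fourier symbol $(e^{-ir\xi^2}-1)/(i\xi)$. The operators $Q_r:L^2\to H^1$ are bounded and strongly continuous in $r$, and $\|u_r'\|=\|u'\|$. A bound on one $E_0(u_r)$ therefore gives $\|\eta_s-\eta_r\|\le C\|u'\|$ for $|r|,|s|\le R$. Moreover, $E_0(u_r)\le E(u)$ for some $r\in\operatorname{supp}\mu$. Hence

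$$\|u_r\|_\infty\le C,\qquad\|u_r'\|+\|\eta_r\|_{H^1}\le C\sqrt{E(u)}\qquad(|r|\le R).\tag{3}$$

Unless stated otherwise, constants depend only on $R$ and on an upper bound for the energy.

We write $v_n\rightharpoonup u$ for locally uniform convergence with bounded energy. Every sequence of bounded energy has such a subsequence. In that case $v_n'\to u'$ weakly in $L^2$, $T_{r_n}v_n\to T_ru$ locally uniformly when $r_n\to r$, and $E(u)\le\liminf E(v_n)$.

If also $v_n'\to u'$ strongly, then $\eta_r-\eta=-2\langle u,Q_ru'\rangle-|Q_ru'|^2$, evaluated at $v_n$, converges in $L^2(dx\,d\mu)$. Since weak convergence with convergence of norms is strong convergence, it follows that

$$d(v_n,u)\to0\iff v_n\rightharpoonup u\ \text{ and }\ E(v_n)\to E(u).\tag{4}$$

We turn to the momentum. Where $u=|u|e^{i\theta}\ne0$ we have $j-\theta'=-\eta\theta'$. Thus $P=P_L-\frac12\int_{|x|>L}\eta\theta'$ for large $L$, so $P$ is well defined and $d$-continuous. Integration by parts gives

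$$P(u+h)=P(u)+\int\langle ih,u'+h'/2\rangle,\qquad h\in H^1 .\tag{5}$$

For $h=Q_ru'$ the integral vanishes by Plancherel's theorem, because $\mathrm{Re}[(\omega-1)(\bar\omega+1)]=0$ when $|\omega|=1$. So $P(u_r)=P(u)$. With $m=\inf|u_r|$, the inequality $\frac12m^2\theta_r'^2+\frac14\eta_r^2\ge m|\eta_r\theta_r'|/\sqrt2$ then yields

$$\sqrt2\,|P(u)|\,\inf_x|u_r|\le E(u)\quad\text{for some }r\in\operatorname{supp}\mu.\tag{6}$$

Call $u$ *zero-free* if no $u_r$ with $|r|\le R$ has a zero. In that case $\tilde P=-\frac12\int\eta_r\theta_r'$ is a real representative of $P$. It is independent of $r$ by continuity, and it also satisfies (6).

By (3), $F$ is bounded and Lipschitz from $H^1$-balls around $u_{\rm in}$ into $H^1$. The contraction principle therefore solves

$$u(z)=T_zu_{\rm in}+i\int_0^zT_{z-s}F(u(s))\,ds$$

uniquely in $u_{\rm in}+H^1$, on an interval that depends only on the energy. For smooth inputs, differentiation shows that $E$ and $P$ are conserved. Mollification changes an input only slightly in $H^1$, so they are conserved for all inputs, and solutions are global.

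The same formula justifies the averaging, as for bright pulses [19]. Along a solution, $T_{-s-r}(\eta_ru_r)$ is continuous in $(s,r)$ with values in $H^1$. Its integral along $r=r(s/\varepsilon)$ thus converges to the integral of its $\mu$-average. By Gronwall's inequality, $\|\Psi-T_{r(z/\varepsilon)}u\|_{H^1}\to0$ as $\varepsilon\to0$, uniformly on bounded $z$-intervals.

Part (i) is now short. An odd minimizing sequence has a subsequence $v_n\rightharpoonup u$. The limit is an odd minimizer, and $d(v_n,u)\to0$ by (4). Since $u''+F(u)$ is odd, criticality under odd variations gives (2) with $c=0$. Every $u_r$ is odd, so it vanishes at $x=0$.

Stability follows by the argument of Cazenave and Lions [20]. Take odd inputs converging to a minimizer, and evaluate the solutions at arbitrary distances $z_n$. By conservation of $E$ they form an odd minimizing sequence, so a subsequence converges to a minimizer.

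To prove (ii) we first show that $\lambda<\sqrt2$. Energy-to-charge ratios were used to construct solitons in [21]. Capping the momentum at $p$ will let us avoid proving strict subadditivity of the energy.

For smooth fields, $\partial_r\eta_r=2j_r'$ and $\partial_rj_r=-(\frac12\eta_r''+2|u_r'|^2)'$. Therefore

$$\partial_r^2E_0(u_r)=2\|j_r'\|^2-\int\eta_r''\big(\tfrac12\eta_r''+2|u_r'|^2\big)\le2\|j_r'\|^2+2\int|u_r'|^4 .$$

Put $\Lambda=\sup_{|r|\le R}\|u_r\|_\infty$. We have $|j_r'|\le\Lambda|u_r''|$ and $\|u_r'\|_\infty^2\le\|u'\|\|u''\|$. Since $\mu$ has zero mean, Taylor's formula gives

$$E(u)\le E_0(u)+R^2\big(\Lambda^2\|u''\|^2+\|u'\|^3\|u''\|\big).\tag{7}$$

Fix $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi(0)=1$. Take $u=\sqrt{1-\eta}\,e^{i\theta}$ with $\eta=\delta p^{2/3}\chi(x/L)$ and $\theta'=-\eta/\sqrt2$. Choose $L\propto\delta^{-2}p^{-1/3}$ so that $P=p$. Then

$$E_0=\sqrt2\,p-\frac14\int\eta^3+\int\frac{\eta'^2}{8(1-\eta)},\qquad \|u'\|^2\le Cp,\qquad\|u''\|^2\le C(\delta^4p^{5/3}+p^{7/3}).$$

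By (7), $E\le\sqrt2p-(C^{-1}\delta-C\delta^4)p^{5/3}+Cp^{7/3}$. We take $\delta$ small and then $p$ small. Because $\lambda(p)$ is nonincreasing, there is $\kappa=\kappa(R)>0$ with

$$\lambda(p)\le\sqrt2-\kappa p^{2/3}\qquad(0<p\le\pi/2).\tag{8}$$

The central step is the implication

$$v_n\rightharpoonup u,\quad E(v_n)-\lambda w(v_n)\to0\quad\Longrightarrow\quad E(u)=\lambda w(u).\tag{9}$$

Choose $L_n\to\infty$ so slowly that $\sup_{|x|\le2L_n}|v_n-u|\to0$ and $P_{L_n}(v_n)\to P(u)$. Then $v_n'(\cdot\pm L_n)\to0$ weakly in $L^2$. After adding two bumps of fixed width that tend to zero in $H^1$, we may assume $|v_n(\pm L_n)|=1$. Define the outer pieces

$$v_n^+(x)=v_n(\max(x,L_n)),\qquad v_n^-(x)=v_n(\min(x,-L_n)).$$

By the definition of the momentum, $P(v_n)=P(u)+P(v_n^-)+P(v_n^+)+o(1)$. For the energy we note that

$$T_rv_n^+=\begin{cases}T_rv_n-Q_r(1_{x<L_n}v_n'),&x>L_n,\\ v_n(L_n)+Q_r(1_{x>L_n}v_n'),&x<L_n.\end{cases}$$

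The operators $1_{x>0}Q_r1_{x<0}$ and $1_{x<0}Q_r1_{x>0}$ are compact on $L^2$, which is a case of Hartman's theorem [22]. Indeed, the symbol of $Q_r$ is continuous and vanishes at infinity. So $Q_r$ is a norm limit of convolutions with $C_c^\infty$ kernels, for which these operators are Hilbert–Schmidt.

Both $Q_r$ terms therefore tend to zero in $L^2$ on their half-lines. By (3) and dominated convergence in $r$, $E(v_n^+)$ equals the part of $E(v_n)$ located in $x>L_n$, up to $o(1)$. The same holds on the left, and lower semicontinuity applies in the middle. Since $E\ge\lambda w$ on $\mathcal E$ and $w$ is a subadditive function of $P$,

$$E(v_n)\ge E(u)+E(v_n^-)+E(v_n^+)-o(1)\ge E(u)+\lambda\big[w(v_n)-w(u)\big]-o(1).$$

Thus $E(u)\le\lambda w(u)$, which proves (9).

Now let $E(v_n)/w(v_n)\to\lambda$. The energies are bounded because $w\le p$. By (6) and (8) we can translate $v_n$ so that $\limsup|T_{r_n}v_n(0)|<1$ for suitable $r_n$. A subsequence then has a nonconstant limit, which is a minimizer by (9). Applying this to minimizers whose energies approach their infimum $E_*$ shows that $\mathcal G_p$ is nonempty and $E_*>0$.

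If $E(v_n)\to E_*$ and $w(v_n)\to E_*/\lambda$, the limit is a minimizer of energy at most $E_*$, hence exactly $E_*$. By (4) the translated subsequence converges in $d$. As $E$ and $w$ are continuous and conserved, stability follows as in (i).

At a minimizer, $E(u+th)-E(u)\ge-\lambda|P(u+th)-P(u)|$ for $h\in H^1$ and real $t$. So $|dE[h]|\le\lambda|dP[h]|$, and $dE=c\,dP$ with $|c|\le\lambda$. This is (2). The depth bound is (6).

For the last claim in (ii), take $U=\tanh(x/\sqrt2)$. It has $|P|=\pi/2$, $E_0=\|U'\|^2=2\sqrt2/3$ and $\|U''\|^2=4\sqrt2/15$. Also $\|U_r-U\|_\infty^2\le2R\|U'\|\|U''\|$, so $\Lambda<1.55$ when $R\le1/4$. Then (7) gives $E(U)<1.04$, whence $\lambda^2/2<0.22$. This proves (ii).

The remaining parts need variations that change the phase at infinity. Consider $\zeta=h+i\psi u$, where $h,\psi'\in H^1$ and $\psi$ is real. We call $\|h\|_{H^1}+\|\psi'\|_{H^1}$ the *size* of the variation. Duhamel's formula gives

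$$T_r(i\psi u)=i\psi u_r-B_r,\qquad B_r=\int_0^rT_{r-s}(2\psi'u_s'+\psi''u_s)\,ds.\tag{10}$$

Hence, for $\psi\in C_c^\infty$,

$$dE[i\psi u]=\int\psi'j+\iint\langle\eta_ru_r,B_r\rangle\,dx\,d\mu,\qquad dP[i\psi u]=-\frac12\int\psi'\eta .\tag{11}$$

These expressions are continuous in $\psi'\in H^1$, and derivatives of test functions are dense in $H^1$. We use them to extend $dE$ and $dP$ to all such $\zeta$. For a soliton, $dE=c\,dP$ remains true.

If $u$ is zero-free, let $f_r=\log u_r=a_r+i\theta_r$ be a continuous branch, and drop the index at $r=0$. The variation $\zeta=fu$ is of the above form, with $\psi$ a mollification of $\theta$ and $h=(f-i\psi)u$. Its size is bounded when $|u|\ge1/2$. Since $(\partial_r-i\partial_x^2)(u_r\log u_r)=-iu_r'^2/u_r$, we have

$$T_r(fu)=(f_r+g_r)u_r,\qquad g_ru_r=i\int_0^rT_{r-s}(u_s'^2/u_s)\,ds .\tag{12}$$

For nonsmooth $u$ this follows by mollification, with the integral taken in $H^{-1}$. Consequently

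$$dE[fu]=\int(1+a)|u'|^2-\iint\eta_r|u_r|^2(a_r+\mathrm{Re}\,g_r)\,dx\,d\mu,\qquad dP[fu]=\int\big(ae^{2a}-\tfrac12\eta\big)\theta'.\tag{13}$$

We now prove (iii). Suppose that $u\in\mathcal G_p$ has $|P|\ne p$. Near $u$, the function $w$ is either $\pm P$ or constant. So $u$ is a local minimizer of $E-cP$ in $u+H^1$, and one of two cases holds:

- (A) $|P|<p$, $c=\pm\lambda$ and $E=cP$, with $P$ taken in $(-\pi/2,\pi/2)$.
- (B) $|P|>p$ and $c=0$.

First let $p$ be small. Then $E\le\sqrt2p$ is small and $u$ is zero-free. From (2), (3) and (12),

$$\|a_r\|_{H^1}+\|f_r'\|_{H^1}=O(E^{1/2}),\qquad\|g_r\|_{H^1}=O(E).$$

We also have $\partial_rf_r=i(f_r''+f_r'^2)$ and $\partial_rg_r=i(g_r''+2f_r'g_r'+f_r'^2)$. Subtraction shows that $f_r-g_r=T_rf+O(E^{3/2})$ in $L^2$.

Insert $\eta_r=1-e^{2a_r}$ in (13) and expand. The kinetic density of $3E-dE[fu]$ is $e^{2a}(\frac12-a)|f'|^2=(\frac12+O(a^2))|f'|^2$. Up to terms whose integral is $O(E^2)$, its potential density is

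$$3(a_r^2+2a_r^3)-(2a_r^2+6a_r^3+2a_r\mathrm{Re}\,g_r)=(a_r-\mathrm{Re}\,g_r)^2-(\mathrm{Re}\,g_r)^2 .$$

The density of $3\tilde P-dP[fu]$ is $(e^{2a}-1-ae^{2a})\theta'=(a+O(a^3))\theta'$. The cubic terms have cancelled, and $dE=c\,dP$ gives

$$3(E-c\tilde P)=E_2-cP_2+O(E^2),\tag{14}$$

where

$$E_2=\tfrac12\|f'\|^2+\int\|\mathrm{Re}\,T_rf\|^2d\mu=E+O(E^{3/2}),\qquad P_2=\int a\theta'.$$

As a functional of $f$, $P_2$ obeys (5), so it is unchanged when $f$ is replaced by $T_rf$. Hence $\sqrt2|P_2|\le E_2$. In case (A), the left side of (14) vanishes, so $\sqrt2-\lambda\le CE\le Cp$. This contradicts (8) for small $p$. In case (B), (14) reads $2E=O(E^{3/2})$, which is impossible for small $E>0$. This defines $p_0(R)$.

Next suppose that (A) or (B) occurs for maps with $R_n\to0$ and fields $v_n\in\mathcal G_{p_n}$. Then $p_n>p_0(1)$ for large $n$, so by (8) the numbers $\lambda_n$ stay away from $\sqrt2$. By (6), after translating and passing to a subsequence, $v_n\rightharpoonup U$ with $U$ nonconstant, and $c_n\to c\in(-\sqrt2,\sqrt2)$.

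Local minimality means that at $u=v_n$, for every $h\in H^1$,

$$\|h'\|^2-c_n\int\langle ih,h'\rangle+\iint\big(2\langle u_r,T_rh\rangle^2-\eta_r|T_rh|^2\big)\,dx\,d\mu_n\ge0 .$$

Uniformly for $|r|\le R_n$, we have $T_rh\to h$ in $L^2$, and $T_rv_n\to U$ boundedly and locally uniformly. So this inequality and (2) pass to the limit, and $U$ is an NLSE soliton with nonnegative second variation.

No such soliton exists. Up to translation and a constant phase, the only nonconstant finite-energy NLSE traveling wave of velocity $c$ is [4]

$$U=\alpha\tanh(\alpha x/\sqrt2)+ic/\sqrt2,\qquad\alpha^2=1-c^2/2 .$$

If $c=0$, the choice $h=i\,\mathrm{sech}(x/\sqrt2)$ gives the second variation $-\|h\|^2/2$. If $c\ne0$, use polar variables $\rho e^{i\theta}$, in which

$$E_0-cP=\int\Big[\frac{\rho'^2}2+V(\rho)+\frac{\rho^2}2\Big(\theta'+\frac{c\eta}{2\rho^2}\Big)^2\Big],\qquad V=\frac{\eta^2}4-\frac{c^2\eta^2}{8\rho^2}.$$

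The square vanishes at $U$. So the second variation in a direction $(\rho_1,\theta_1)$ is

$$\int\big[\rho_1'^2+V_{\rho\rho}\,\rho_1^2+\rho^2(\theta_1'-c\rho^{-3}\rho_1)^2\big].$$

The operator $-\partial_x^2+V_{\rho\rho}$ has the sign-changing zero mode $\rho'$. Therefore some $\rho_1\in C_c^\infty$ makes the sum of the first two integrals negative. The third can be made arbitrarily small with $\theta_1\in C_c^\infty$. This contradiction proves (iii).

For (iv) we use the monotonicity trick of Struwe and Jeanjean [23, 24], which was applied to other dark waves in [7, 25]. By the reflection $x\to-x$ it suffices to treat $c=1/b$ with $1/\sqrt2<b<b_0$, for arbitrary $b_0$. Constants may now depend on $b$.

On $1+H^1$, the quantity $q(u)=\frac12\int\langle i(u-1),u'\rangle$ is a real representative of $P$, by (5). Put $J_b=bE-q$. Let $u_*=e^{i\theta(x/L)}$, where $\theta$ rises smoothly from $0$ to $2\pi$ on a bounded interval. Then $q(u_*)=\pi$, and $E(u_*)\to0$ as $L\to\infty$. Fix $L$ so that $J_{b_0}(u_*)<0$, and set

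$$M(b)=\inf_\Gamma\max_tJ_b(\Gamma(t)),$$

where $\Gamma$ runs over continuous paths in $1+H^1$ from $1$ to $u_*$.

By (3) and (6) there are $\delta,\sigma>0$ with the following property. Along any arc on which $E\le\delta$, the multiple $\pi\nu$ of $\pi$ nearest to $q$ is constant, and

$$J_b\ge\sigma E-\pi\nu .\tag{15}$$

Every path starts with $\nu=0$ and ends with $J_b<0$. It must therefore reach $E=\delta$ with $\nu=0$, so $M(b)\ge\sigma\delta>0$.

The function $M$ is nondecreasing, hence differentiable almost everywhere. Fix a point $b$ of differentiability and write $M=M(b)$. There are a constant $K$ and paths $\Gamma_n$ along which $J_b\le J_{b+1/n}\le M+K/n$. On the compact set $A_n=\{t:J_b(\Gamma_n(t))\ge M-1/n\}$ we then have $E\le K+1$.

To deform these paths we need the following estimate. For bounded energy, $\psi\in C_c^\infty$ and a variation of size $\tau\le1$,

$$J_b\big(e^{i\psi}(u+h)\big)=J_b(u)+dJ_b[h+i\psi u]+O(\tau^2).\tag{16}$$

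For the kinetic term this follows by expanding $\|u'+h'+i\psi'(u+h)\|^2$. For $q$ it follows from (5) and $q(e^{i\psi}v)=q(v)-\frac12\int\psi'(1-|v|^2)$. For the potential term, $y_r=e^{-i\psi}T_r[e^{i\psi}(u+h)]$ satisfies

$$y_r-u_r=T_rh-\int_0^rT_{r-s}(2\psi'y_s'+\psi''y_s+i\psi'^2y_s)\,ds .$$

By (3), $\|y_s\|_\infty+\|y_s'\|\le C$, so $\|y_r-u_r\|\le C\tau$. Inserting this bound back into the integral gives $y_r-u_r=T_rh-B_r+O(\tau^2)$ in $H^{-1}$. Since $\eta_ru_r$ is bounded in $H^1$, Taylor expansion of $\frac14(1-|y_r|^2)^2$ proves (16).

We claim that there are $v_n\in\Gamma_n(A_n)$ at which $dJ_b\to0$ uniformly over variations of size at most one. Otherwise there is $\beta>0$ such that, for infinitely many $n$, each point of $\Gamma_n(A_n)$ admits such a variation with $\psi\in C_c^\infty$ and $dJ_b<-2\beta$. A finite partition of unity gives a continuous choice $(h_t,\psi_t)$ with $dJ_b\le-\beta$ on $A_n$.

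Choose a continuous $\tau(t)\in[0,\tau_0]$ that vanishes off $A_n$ and equals $\tau_0$ where $J_b\ge M-1/(2n)$. Replace $\Gamma_n(t)$ by $e^{i\tau\psi_t}(\Gamma_n(t)+\tau h_t)$. By (16), this lowers $J_b$ by at least $\beta\tau(t)/2$, for a small $\tau_0$ independent of $n$. For large $n$ the new path has the same endpoints and its maximum is below $M$. This is impossible, and the claim follows.

Suppose now that $\sup_{|r|\le R}\|\eta_r\|_\infty\to0$ along a subsequence of $u=v_n$. These fields are zero-free, so (13) applies. The functions $\eta_ru_r$ are bounded in $H^1$ and tend to zero uniformly. Arbitrary translates of them thus tend to zero weakly in $H^1$, and the same is true after applying $T_{s-r}$. Hence $\|T_{s-r}(\eta_ru_r)\|_\infty\to0$, uniformly for $|r|,|s|\le R$.

As $u_s'^2/u_s$ is bounded in $L^1$, (12) shows that the $g_r$ term in (13) tends to zero. Since $a_r=-\frac12\eta_r(1+o(1))$, we obtain

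$$o(1)=dJ_b[fu]=2(bE-\tilde P)+o(1)\ge2(b-1/\sqrt2)E+o(1).$$

So $E(v_n)\to0$. Because $J_b(v_n)\to M>0$, the integer in (15) satisfies $-\pi\nu=M$ at $v_n$ for large $n$. Going back along $\Gamma_n$ to its start, where $\nu=0$, we must meet $E=\delta$. At the first such point $J_b\ge M+\sigma\delta$, which contradicts $J_b\le M+K/n$.

Consequently, translates of a subsequence of $v_n$ have a nonconstant limit $u\in\mathcal E$. Along it $F(v_n)\to F(u)$ weakly in $L^2$, so $u$ solves (2) with $c=1/b$. This proves (iv).

For (v), put $\chi_L=\chi(x/L)$ and $N_L=\int\chi_L\eta$, and let $L\to\infty$. Since $\partial_r\eta_r=2j_r'$ and $\|\chi_L'\|_{H^1}\to0$, we have $\int\chi_L\eta_r=N_L+o(1)$ uniformly for $|r|\le R$.

First take $\psi'=\chi_L$ in (11). Then $B_r\to2ru_r'$ in $L^2$, and $\int\langle\eta_ru_r,u_r'\rangle=-\frac12\int\eta_r\eta_r'=0$. So $dE=c\,dP$ gives

$$\int\chi_Lj=-\tfrac c2N_L+o(1).$$

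Next take $h=\chi_Lu$. By (10), $T_rh-\chi_Lu_r\to0$ in $L^2$, and therefore

$$\|u'\|^2+\int\|\eta_r\|^2d\mu-N_L=c\int\chi_Lj+o(1).$$

Together these show that $(1-c^2/2)N_L$ converges to the positive quantity in (v). This excludes $c^2=2$ and completes the proof. ∎

The laser of [13] can be placed roughly on the scale of $R$. Its normal-dispersion fibers total about $0.22\ \mathrm{ps}^2$, and the estimated dip width of 3 ps corresponds to $t_0\approx1.2$ ps for a tanh profile. Then $R\lesssim0.22\ \mathrm{ps}^2/(2t_0^2)\approx0.08$, within the range where (ii) guarantees a deep stable soliton.

The sign of the net dispersion is essential. For $\Delta<0$ the term $u''$ in (1) changes sign, and CW perturbations $e^{i(\xi x-\Omega z)}$ obey

$$\Omega^2=(1-\xi^2)^2-\Big|\int e^{2ir\xi^2}d\mu\Big|^2=-2\xi^2+O(\xi^4).$$

This is the familiar modulational instability. It is consistent with the absence of dark solitons at net-anomalous dispersion in [13].

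In conclusion, stable dark solitons exist in the averaged equation of every net-normal DM cavity. Every map has a continuum of them, and weak maps have them at all nonzero momenta.

The result has several limits. Stability is proved for sets of solitons, without uniqueness, and for the exactly black solitons only under odd perturbations. We have not evaluated $p_0$ and $R_0$, or removed the exceptional velocities in (iv), as was recently done for the local planar equation [26]. The model omits gain filtering, gain dynamics and polarization, so it does not address the pump threshold. It also omits the slow radiation that can occur beyond averaging [27].
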